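\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\rN}{\mathsf{N}}
\newcommand{\rS}{\mathsf{S}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rW}{\mathsf{W}}
\newcommand{\rNW}{\mathsf{NW}}
\newcommand{\rNE}{\mathsf{NE}}
\newcommand{\rSW}{\mathsf{SW}}
\newcommand{\rSE}{\mathsf{SE}}

\begin{document}

\title{Symmetries of undirected Bruhat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em undirected Bruhat graph} $\Gamma(u,v)$ of an interval $[u,v]$ in a
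Coxeter group joins two elements when they differ by a reflection. We prove
that a perfect matching of the Hasse diagram of $[u,v]$ which is an
automorphism of $\Gamma(u,v)$ must be a special matching. This settles a
conjecture of Gaetz and Gao for all Coxeter groups.

For symmetric groups, we also prove their conjecture that special matchings
generate the orbit of the identity under the automorphism group of
$\Gamma(e,w)$. This orbit is a Bruhat interval whose top element can be found
greedily.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system and $[u,v]$ an interval in its Bruhat order.
The {\em undirected Bruhat graph} $\Gamma(u,v)$ has vertex set $[u,v]$, and
$x$ is adjacent to $y$ when $x^{-1}y$ is a reflection. Directing every edge
towards its longer end gives the Bruhat graph of Dyer \cite{dyer1}.
Forgetting the directions creates new symmetries. For instance, if $s\in S$
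satisfies $us>u$ and $vs<v$, then $x\mapsto xs$ is an automorphism of
$\Gamma(u,v)$.

The same map is the model for Brenti's {\em special matchings} \cite{brenti}.
These are defined in terms of the order alone, and they compute the
Kazhdan--Lusztig polynomials of lower intervals \cite{BCM}. In type $A$,
Caselli and Marietti have recently classified them for all intervals
\cite{CM}.

Gaetz and Gao \cite{GG} began the systematic study of $\Aut(\Gamma(u,v))$.
They determined the permutations $w$ for which $\Gamma(e,w)$ is
vertex-transitive, and they showed that special matchings are always
automorphisms. They conjectured positive answers to two questions:
\begin{itemize}
\item[1.] If a perfect matching of the Hasse diagram of $[u,v]$ is an
  automorphism of $\Gamma(u,v)$, must it be special?
\item[2.] Do special matchings generate the orbit of $e$ under
  $\Aut(\Gamma(e,w))$?
\end{itemize}
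The first is \cite[Conjecture 1.6]{GG}. It was proved for symmetric and
right-angled groups in \cite[Theorem 6.4]{GG}. To our knowledge, it has
remained open in general, and the second has remained open even for symmetric
groups. We obtain the following results.

\begin{itemize}
\item The first question has a positive answer for every interval in every
  Coxeter group (Theorem \ref{th:special}).
\item The second has a positive answer for every permutation $w$, and the
  orbit is a lower Bruhat interval (Theorem \ref{th:orbit}). We deduce this
  from a description of all edges whose direction can be reversed by a graph
  isomorphism (Theorem \ref{th:reversible}). We do not answer the second
  question for other Coxeter groups.
\end{itemize}

Our method resembles an argument in Hultman's work on twisted identities \cite{hultman}.
To prove that their Bruhat order is graded under a condition on the Coxeter
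graph, he chooses an extremal counterexample and moves it along a matching by
the lifting property. The result is a small configuration of covers which is
excluded separately; see Lemma 4.5, Theorem 4.6 and Lemma 4.10 of
\cite{hultman}. Both our proofs have a similar shape. In the first, the excluded
configuration is a pair of elements with three common upper covers. In the
second, an edge is moved along several matchings, and the excluded
configurations are those of Lemma \ref{le:obstruction}.

Section \ref{se:prel} collects background. The first question is answered in
Section \ref{se:special}. Section \ref{se:mult} describes the matchings needed
for the second, which is treated in Section \ref{se:orbit}. Some remaining
problems are listed in Section \ref{se:open}.

\section{Preliminaries}\label{se:prel}

\subsection{Bruhat intervals}
Our reference for Coxeter groups is \cite{BB}. We write $\ell$ for the length
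function and $x\lessdot y$ if $y$ covers $x$. If $x$ and $y$ are adjacent in
the Bruhat graph and $x<y$, we write $x\to y$. Adjacent elements are
comparable and their lengths differ by an odd number. Every cover is an edge.

\begin{proposition}\label{pr:local}
Let $x<y$ in a Coxeter group $W$.
\begin{enumerate}
\item[(i)] If $\ell(y)-\ell(x)=2$, the open interval $(x,y)$ has two elements.
  If $\ell(y)-\ell(x)=3$, its Hasse diagram is a single cycle.
\item[(ii)] Any two atoms of $[x,y]$ are connected by a sequence of atoms in
  which consecutive members have a common upper cover in $[x,y]$.
\item[(iii)] Two distinct elements of $W$ have at most two common upper covers.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) hold because $(x,y)$ is the face poset of a regular CW
sphere of dimension $\ell(y)-\ell(x)-2$; see \cite[Section 2.7]{BB}. Part (iii)
is contained in \cite[Theorem 3.2]{BCM}.

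\subsection{Special matchings}
A {\em matching} of $[u,v]$ is an involution $M$ of this set such that, for
every $x$, either $x\lessdot Mx$ or $Mx\lessdot x$. We say that $M$
{\em raises} or {\em lowers} $x$, respectively. The matching is {\em special}
if $x\lessdot y$ and $Mx\neq y$ imply $Mx<My$.

\begin{lemma}[Lifting property \cite{brenti}; see also \cite{CM}]
Let $M$ be a special matching of $[u,v]$. If $x\leq y$ in $[u,v]$ and $M$
lowers $y$, then $Mx\leq y$ and $\min\{x,Mx\}\leq My$.
\end{lemma}

\begin{theorem}[Gaetz and Gao {\cite[Section 6]{GG}}]\label{th:GG}
In any Coxeter group, a special matching of $[u,v]$ is an automorphism of
$\Gamma(u,v)$.
\end{theorem}

A special matching $M$ reverses no edges but its own:
\begin{equation}\label{eq:direction}
x\to y \text{ and } y\neq Mx \quad\Longrightarrow\quad Mx\to My.
\end{equation}
For covers this follows from the definition. For other edges it follows from
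$\ell(y)-\ell(x)\geq 3$.

\subsection{Permutation diagrams}
The {\em points} of $x\in\Sym_n$ are the pairs $P=(j,x(j))$. We draw
$\pos P=j$ horizontally and $\val P=x(j)$ vertically. Write $P\nearrow Q$ if
$Q$ is above and to the right of $P$. If neither $P\nearrow Q$ nor
$Q\nearrow P$, the two points form an {\em inversion}.

A {\em cell} is a pair of integers $(p,q)$, and $q$ is its {\em row}. Put
\[
r_x(p,q)=|\{j\leq p\mid x(j)>q\}|.
\]
Then $x\leq w$ if and only if $r_x\leq r_w$ \cite[Theorem 2.1.5]{BB}. If
$P\nearrow Q$, exchanging the values of $P$ and $Q$ increases $r_x$ by one on
\[
\bx(P,Q)=\{(p,q)\mid \pos P\leq p<\pos Q,\ \val P\leq q<\val Q\}
\]
and does not change it elsewhere.

Fix $w\in\Sym_n$, write $\Gamma_w=\Gamma(e,w)$, and let $x\leq w$. Two points
$P,Q$ of $x$ are {\em joined} if exchanging their values gives an element of
$[e,w]$. The corresponding edge of $\Gamma_w$ at $x$ is denoted $PQ$. It is
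{\em rising} if $P\nearrow Q$. A cell is {\em tight} for $x$ if $r_x$ and $r_w$
agree there. We shall constantly use the following criterion: an inversion is
always joined, and points $P\nearrow Q$ are joined if and only if $\bx(P,Q)$
contains no tight cell.

The maps $z\mapsto z^{-1}$ and $z\mapsto w_0z^{-1}w_0$, where $w_0$ is the
longest permutation, preserve the Bruhat order and the Bruhat graph. They
reflect diagrams in the diagonal and in the antidiagonal, respectively.

Finally, we need the type $A$ case of a theorem on reflection orders.

\begin{theorem}[Dyer \cite{dyer2}]\label{th:dyer}
Order the transpositions totally so that $(i\;k)$ lies between $(i\;j)$ and
$(j\;k)$ whenever $i<j<k$. If $x<w$, there is a chain
$x=z_0\lessdot\cdots\lessdot z_m=w$ along which the transpositions
$z_{j-1}^{-1}z_j$ increase.
\end{theorem}

\section{Special matchings as automorphisms}\label{se:special}

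In this section, $W$ is an arbitrary Coxeter group.

\begin{theorem}\label{th:special}
A matching of $[u,v]$ is special if and only if it is an automorphism of
$\Gamma(u,v)$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{th:GG}. For the other, let the matching $M$ be an
automorphism. As in \cite{CM}, call a cover $x\lessdot y$ in $[u,v]$
{\em forbidden} if $M$ raises $x$, lowers $y$, and $y\neq Mx$. If a cover
$x\lessdot y$ with $y\neq Mx$ is not forbidden, then $\ell(Mx)<\ell(My)$.
Since $Mx$ and $My$ are adjacent, this gives $Mx<My$. It therefore suffices to
exclude forbidden covers.

Suppose that one exists, and choose its lower end $x$ of maximal length. Let
$F$ be the nonempty set of all $y$ such that $x\lessdot y$ is forbidden.
Maximality has the following consequence:
\begin{itemize}
\item[$(*)$] If $M$ lowers $z$ and $\ell(z)\geq\ell(x)+2$, then $M$ lowers
  every element of $[u,v]$ covered by $z$, except $Mz$.
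\end{itemize}
Let $y\in F$ and $y\lessdot z\leq v$, and let $y'$ be the other element of
$(x,z)$. We claim that $y'\in F$.

{\bf Case I, $M$ lowers $z$.}
The elements $x$ and $My$ are distinct and have the same length. Applying $M$
to the edge $\{x,y\}$ gives $My\lessdot Mx$. Thus $y$ and $Mx$ are two common
upper covers of $x$ and $My$. Applying $M$ to $\{y,z\}$ gives
$My\lessdot Mz$. Moreover, $Mz\notin\{y,Mx\}$, because $M$ raises $Mz$ and
lowers the other two. By Proposition \ref{pr:local}(iii), $Mz$ does not cover
$x$, so these elements are not adjacent.

It follows that $y'\neq Mz$, and $M$ lowers $y'$ by $(*)$. It also follows
that $z$ and $Mx$ are not adjacent, whence $y'\neq Mx$. Thus $y'\in F$.

{\bf Case II, $M$ raises $z$.}
The Hasse diagram of $(x,Mz)$ is a cycle. Deleting $z$ leaves a path from $y$
to $y'$ which alternates between atoms and coatoms of $[x,Mz]$. By $(*)$, all
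coatoms on the path are lowered by $M$. Repeated use of Case I gives
$y'\in F$.

The claim and Proposition \ref{pr:local}(ii) show that $F$ contains every atom
of $[x,v]$. But $Mx$ is an atom which is not in $F$, a contradiction.
\end{proof}

\section{Multiplications in symmetric groups}\label{se:mult}

From now on, $w\in\Sym_n$. For $1\leq i<n$, consider the four regions
\[
[1,n]\times\{i,i+1\},\quad \{i,i+1\}\times[1,n],\quad
[i,n]\times[1,i+1],\quad [1,i+1]\times[i,n].
\]
If one of them contains exactly two points of a permutation, we may exchange
the values of these points. Denote the four operations by $\lambda_i$,
$\rho_i$, $\mu_i$ and $\mu_i'$, respectively.

\begin{definition}
One of these operations is a {\em multiplication} of $w$ if its region contains
exactly two points of $w$ and they form an inversion.
\end{definition}

The maps $\lambda_i$ and $\rho_i$ are left and right multiplication by
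$s_i=(i\;i+1)$. The other two insert $s_i$ in the middle of a product. Such
maps are well known \cite{BCM,CM}, and Gaetz and Gao \cite{GG} use them under
the name {\em middle multiplications}. We verify the property that we need.

\begin{lemma}\label{le:mult}
Every multiplication of $w$ is a special matching of $[e,w]$.
\end{lemma}
\begin{proof}
For $\lambda_i$ and $\rho_i$ this is the usual lifting property
\cite[Proposition 2.2.7]{BB}. By symmetry, it remains to treat $\mu_i$. Its
region contains $2+r_z(i-1,i+1)$ points of a permutation $z$. Hence $\mu_i z$
is defined for all $z\leq w$. It covers or is covered by $z$, since no third
point lies in the rectangle spanned by the two exchanged ones.

Let $H_1$ and $H_2$ be the symmetric groups on $[1,i+1]$ and $[i,n]$. For
$z\leq w$, the shortest element of $zH_2$ lies in $H_1$. So $z=z_1z_2$ with
$z_j\in H_j$ and $\ell(z)=\ell(z_1)+\ell(z_2)$. For any factorisation
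$z=z_1z_2$ with $z_j\in H_j$, we have $\mu_iz=z_1s_iz_2$.

Take a length-additive factorisation $w=w_1w_2$ with $w_1$ shortest in $wH_2$.
The inversion in the region means that $s_iw_2<w_2$. By the subword property,
every $z\leq w$ is a product $z_1z_2$ with $z_j\leq w_j$. Then
$s_iz_2\leq w_2$, so $\mu_iz\leq w$. Thus $\mu_i$ is a matching of $[e,w]$.

If $z'\to z$, the strong exchange property gives $z'=tz$ for a transposition
$t\in H_1$, or $z'=zt$ for a transposition $t\in H_2$. Accordingly,
$\mu_iz'=t(\mu_iz)$ or $\mu_iz'=(\mu_iz)t$. So $\mu_i$ is an automorphism of
$\Gamma_w$, and Theorem \ref{th:special} applies.
\end{proof}

Let $G_w$ be the subgroup of $\Aut(\Gamma_w)$ generated by the multiplications
of $w$.

\begin{proposition}\label{pr:interval}
Starting from $e$, apply multiplications of $w$ which raise the current element
until none does. If $v$ is the result, then $G_we=[e,v]$.
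\end{proposition}
\begin{proof}
If a multiplication $M$ raises $z$, the lifting property gives
$[e,Mz]\subseteq[e,z]\cup M[e,z]$. By induction, $[e,v]\subseteq G_we$. Every
multiplication lowers $v$ and therefore preserves $[e,v]$, again by lifting.
This gives the opposite inclusion.
\end{proof}

\begin{example}
For $w=2341$, the graph $\Gamma_w$ is a cube. The multiplications $\lambda_1$,
$\mu_2$ and $\rho_3$ together act transitively, whereas left and right
multiplications reach only four vertices from $e$.

For $w=34521$, the distinct multiplications are
$\lambda_1,\lambda_2,\mu_2,\mu_3,\rho_3,\rho_4$, and $v=32541$. The orbit
contains $36$ of the $54$ vertices.
\end{example}

\section{The orbit of the identity}\label{se:orbit}

To compare $G_w$ with $\Aut(\Gamma_w)$, we ask which edge directions are
determined by the undirected graph.

\begin{definition}
An edge $x\to y$ of $\Gamma_w$ is {\em reversible} if there are a permutation
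$w'$ and an isomorphism $\varphi:\Gamma_w\to\Gamma_{w'}$ with
$\varphi(y)\to\varphi(x)$.
\end{definition}

\subsection{Planes}
Following Dyer \cite{dyer1}, we study the graph through cosets of dihedral
reflection subgroups. The {\em plane} spanned by distinct edges $\{x,xt\}$ and
$\{x,xt'\}$ of $\Gamma_w$ is the subgraph induced on
$[e,w]\cap x\langle t,t'\rangle$.

\begin{lemma}\label{le:planes}
Every plane is of one of three kinds:
\begin{itemize}
\item a {\em fork}, consisting of two edges directed away from a common vertex;
\item a {\em square}, i.e.\ a $4$-cycle with one source and one sink, which are
  opposite;
\item a {\em full plane}, isomorphic to the directed Bruhat graph of $\Sym_3$.
\end{itemize}
A $4$-cycle lies in the plane spanned by any two of its consecutive edges.
Isomorphisms $\Gamma_w\to\Gamma_{w'}$ send planes to planes of the same kind.
\end{lemma}
\begin{proof}
The coset is a copy of the directed Bruhat graph of $\Sym_2\times\Sym_2$ or
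$\Sym_3$, and the plane is an order ideal in it with at least three elements.
In the second case, the function $r$ of the element with pattern $321$ is the
maximum of those for $231$ and $312$. So the ideal cannot have five elements,
and the three listed kinds remain.

Every factorisation of $tt'$ into two transpositions takes place in
$\langle t,t'\rangle$, which proves the statement on $4$-cycles. Consequently,
the plane is obtained from its two spanning edges by repeatedly adding all
$4$-cycles through two consecutive edges. This description does not use the
directions.
\end{proof}

In particular, a reversible edge lies in no fork, and the edge opposite to it
in a square is reversible too. Note also that two edges at $x$ span a full
plane if and only if they are two sides of a {\em triangle}, meaning three
pairwise joined points of $x$.

\subsection{Obstructions to reversal}
Let $f=(x\to y)$ be an edge which lies in no fork. It replaces the points
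$A=(a,\alpha)$ and $B=(b,\beta)$ of $x$, where $A\nearrow B$, by the points
$A'=(a,\beta)$ and $B'=(b,\alpha)$ of $y$. These four points are {\em marked}.
The unmarked points are common to $x$ and $y$. They fall into nine regions:
\[
\begin{array}{c|ccc}
 & \pos<a & a<\pos<b & \pos>b\\ \hline
\val>\beta & \rNW & \rN & \rNE\\
\alpha<\val<\beta & \rW & \text{centre} & \rE\\
\val<\alpha & \rSW & \rS & \rSE
\end{array}
\]
We use the name of a region also for the set of points in it.

Since $f$ lies in no fork, two unmarked points are joined at $x$ if and only if
they are joined at $y$. For the same reason, an unmarked point is joined to
equally many marked points at $x$ and at $y$. Call it {\em single} or
{\em double} if this number is one or two. Points in $\rNW$, $\rSE$ and the
centre are double. Points in $\rN$, $\rS$, $\rE$ and $\rW$ are single or double.

The marked point to which a single point is joined is its {\em anchor}. Looking
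at inversions and inclusions of boxes gives the following table.
\[
\begin{array}{l|cccccc}
\text{region of a single point} & \rW & \rN & \rS & \rE & \rSW & \rNE\\ \hline
\text{anchor at } x & A & B & A & B & A & B\\
\text{anchor at } y & B' & B' & A' & A' & \text{either} & \text{either}
\end{array}
\]

If an edge $g$ at $x$ spans a square with $f$, its {\em translate} is the edge
at $y$ opposite to $g$. For unmarked $P$ and $Q$, the translate of $PQ$ is $PQ$.
If $P$ is single with anchors $X$ at $x$ and $Y$ at $y$, the translate of $XP$
is $YP$.

\begin{lemma}\label{le:anchors}
Let $C$ and $D$ be single points.
\begin{enumerate}
\item[(i)] If their anchors differ at $x$ and agree at $y$, they are not joined.
\item[(ii)] If their anchors agree at $x$ and differ at $y$, they are joined.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By symmetry, assume that the common anchor is $B'$, and that
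$C\in\rW\cup\rSW$ and $D\in\rN\cup\rNE$. Then $C\nearrow A'\nearrow D$. If $C$
were joined to $D$ at $y$, it would be joined to $A'$ too, since
$\bx(C,A')\subseteq\bx(C,D)$.

(ii) By symmetry, assume that the common anchor is $A$, and that $C$ and $D$
have anchors $B'$ and $A'$ at $y$, respectively. The table gives
$C\nearrow A'$ and $D\nearrow B'$. If $D\nearrow C$, then
$\bx(C,A')\subseteq\bx(D,A')$, so $C$ is double. If $C\nearrow D$, then
$\bx(D,B')\subseteq\bx(C,B')$, so $D$ is double. Hence $C$ and $D$ form an
inversion.
\end{proof}

This lemma distinguishes the two ends of $f$. Next we show that the distinction
can often be seen in the undirected graph.

\begin{lemma}\label{le:obstruction}
Suppose $f$ is reversible. Then there are no single points $C,D$ such that
\begin{enumerate}
\item[(a)] their anchors agree at $x$ and differ at $y$, or
\item[(b)] their anchors differ at $x$ and agree at $y$, and there is a
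  sequence $C,P_1,\dots,P_k,D$, $k\geq1$, in which all $P_j$ are double and
  consecutive points are joined.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ reverse $f$. The edge $\varphi(f)$ lies in no fork, so Lemma
\ref{le:anchors} applies to it, with $\varphi(y)$ as its lower end.

Assume (a). By Lemma \ref{le:anchors}(ii), $C$, $D$ and their anchor form a
triangle at $x$. Each side spans a square with $f$, and the three translates do
not form a triangle. The image triangle at $\varphi(x)$ has the same properties
with respect to $\varphi(f)$. It cannot have two marked vertices, as
$\varphi(f)$ is not one of its sides. It has at least one, as otherwise its
translates would form a triangle. Its other two vertices are therefore joined
single points whose anchors agree at $\varphi(x)$ and differ at $\varphi(y)$.
This contradicts Lemma \ref{le:anchors}(i).

Assume (b). Double points correspond to full planes containing $f$. Hence
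$\varphi$ induces a bijection $P\mapsto\widetilde P$ from the double points of
$f$ to those of $\varphi(f)$. Fix an end $z\in\{x,y\}$. For each double $P$,
there is a bijection $\epsilon_{z,P}$ from the marked points of $z$ to those of
$\varphi(z)$ such that
\[
\varphi(XP)=\epsilon_{z,P}(X)\widetilde P.
\]
If double points $P$ and $Q$ are joined, then $XP$ and $XQ$ span a full plane.
Their images must share a point, so $\epsilon_{z,P}=\epsilon_{z,Q}$. Thus
$P_1,\dots,P_k$ all give the same bijection $\epsilon_z$.

Let $X$ and $Y$ be the anchors of $C$ at $x$ and $y$. The triangle $XP_1C$ is
sent to a triangle $\epsilon_x(X)\widetilde P_1\widetilde C$. Its two sides
through $\widetilde C$ span squares with $\varphi(f)$. So $\widetilde C$ is
single, with anchor $\epsilon_x(X)$ at $\varphi(x)$. The translates of these
two sides are, in some order, the images of $YC$ and $P_1C$. They therefore
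form a triangle with $\varphi(YP_1)=\epsilon_y(Y)\widetilde P_1$. Hence the
anchor of $\widetilde C$ at $\varphi(y)$ is $\epsilon_y(Y)$.

Define $\widetilde D$ in the same way, using $P_k$. The anchors of
$\widetilde C$ and $\widetilde D$ agree at $\varphi(y)$ and differ at
$\varphi(x)$, so these points are joined by Lemma \ref{le:anchors}(ii). Thus
$\epsilon_y(Y)\widetilde C$ and $\epsilon_y(Y)\widetilde D$ span a full plane.
Pulling back, one of $YC,P_1C$ and one of $YD,P_kD$ are sides of a common
triangle. Then $C$ and $D$ are joined, contrary to Lemma \ref{le:anchors}(i).
\end{proof}

\subsection{Terminal edges}
Call $f=(x\to y)$ {\em terminal} if no plane containing $f$ has $x$ as its
source. Such an edge lies in no fork, so the above notation applies. For a
terminal edge, no rising edge at $x$ joins two unmarked points, the centre is
empty, and points in $\rSW\cup\rNE$ are neither single nor double. The rising
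edges at $x$ are therefore
\begin{equation}\label{eq:star}
AB,\qquad PB\ \ (P\in\rW\cup\rS\text{ double}),\qquad
AQ\ \ (Q\in\rN\cup\rE\text{ double}).
\end{equation}
Call the points which occur in \eqref{eq:star} {\em active}.

The next lemma shows that $w$ is close to $x$. Its proof begins with a
convexity property known from Bruhat interval polytopes \cite{TW}.

\begin{lemma}\label{le:terminal}
Suppose $f$ is terminal.
\begin{enumerate}
\item[(i)] Every cell which is not tight for $x$ lies in the box of a rising
  edge at $x$. Every inactive point of $x$ is a point of $w$.
\item[(ii)] If $PQ$ is rising and $a\leq\pos P<\pos Q\leq b$, then
  $w(\pos P)>w(\pos Q)$.
\item[(iii)] If $\rE$ is empty, then $w(b)$ is the least value of an active
  point.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a row $q$. Let $\chi_z\in\mathbb{R}^n$ be the indicator vector of
$\{j\mid z(j)\leq q\}$, and let $\mathbf{e}_j$ be the unit vectors. We claim
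that $\chi_w-\chi_x$ is a nonnegative combination of the vectors
$\mathbf{e}_{\pos Q}-\mathbf{e}_{\pos P}$, where $PQ$ runs through the rising
edges at $x$.

Otherwise, some $h\in\mathbb{R}^n$ pairs nonnegatively with these vectors and
negatively with $\chi_w-\chi_x$. Add a small positive multiple of
$(1,\dots,n)$ to $h$ and perturb it. We may then assume that the slopes
$(h_k-h_j)/(k-j)$, $j<k$, are distinct, and positive on the rising edges at
$x$. Order the transpositions by slope and take the chain of Theorem
\ref{th:dyer}. Its first slope is positive, hence all are. A step labelled
$(j\;k)$, $j<k$, changes $\chi$ by $0$ or $\mathbf{e}_k-\mathbf{e}_j$. So
$h$ pairs nonnegatively with $\chi_w-\chi_x$, a contradiction.

The edges \eqref{eq:star} form a tree on the active points, so the coefficients
in the combination are integers. No point is the lower point of one of these
edges and the upper point of another. Hence the coefficients at any point sum
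to at most one. We have proved:
\begin{itemize}
\item[$(**)$] The set $\{j\mid w(j)\leq q\}$ arises from
  $\{j\mid x(j)\leq q\}$ by removing $\pos P$ and inserting $\pos Q$ for each
  $PQ$ in some family of disjoint rising edges.
\end{itemize}
An edge in this family satisfies $\val P\leq q<\val Q$. A cell $(p,q)$ fails to
be tight precisely when $\pos P\leq p<\pos Q$ for some edge in the family.
Positions of inactive points are never removed or inserted. This proves (i).

For (ii), note that $\pos P$ is never inserted and $\pos Q$ never removed. So
if the assertion fails, then
\[
\val P\leq w(\pos P)<w(\pos Q)\leq\val Q.
\]
Choose a row as follows.
\begin{itemize}
\item If $PQ=AB$, let $q=w(a)$. Then $w(a)\leq q$ and $w(b)>q$.
\item If $Q\in\rN$, let $q=\val Q-1$. Then $w(a)\leq q$ and $x(b)\leq q$.
\item If $P\in\rS$, let $q=\val P$. Then $x(a)>q$ and $w(b)>q$.
\end{itemize}
In each case, $a$ is not removed and $b$ is not inserted. Every rising edge
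contains $A$ or $B$, so the family in $(**)$ is empty and the whole row is
tight. This is impossible, as the row meets $\bx(P,Q)$.

For (iii), let $P$ be the lowest active point and $q=\val P$. Then $PB$ is
rising, so $(b-1,q)$ is not tight. Hence some position $\geq b$ is inserted in
row $q$. Since $\rE$ is empty, it is $b$. Thus $w(b)\leq q$. By (i), $w(b)$ is
the value of an active point, so $w(b)=q$.
\end{proof}

\begin{proposition}\label{pr:raise}
If $f=(x\to y)$ is terminal and reversible, then some multiplication of $w$
raises $x$.
\end{proposition}
\begin{proof}
Assume that none does. All hypotheses are preserved by the two reflections of
diagrams. We record two facts.
\begin{itemize}
\item[(A)] No double $P\in\rS$ is to the left of a double $Q\in\rN$.
  Otherwise $\bx(P,Q)\subseteq\bx(P,B)\cup\bx(A,Q)$, and $PQ$ would be a rising
  edge not listed in \eqref{eq:star}.
\item[(B)] No rising edge occupies consecutive positions $j,j+1$ in $[a,b]$.
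  Otherwise $\rho_j$ would be a multiplication of $w$ by Lemma
  \ref{le:terminal}(ii), and it raises $x$.
\end{itemize}
By (B), no double point in $\rN$ has position $a+1$. By antidiagonal symmetry,
no double point in $\rW$ has value $\beta-1$.

{\bf Step 1, locating the single points.}
By (B), $b>a+1$. Suppose all points in $\rN\cup\rS$ are double. The point in
position $a+1$ must then lie in $\rS$. By (A), so does the point in position
$b-1$, which contradicts (B). Thus $\rN\cup\rS$ contains a single point. By
symmetry, so does $\rW\cup\rE$.

By Lemma \ref{le:obstruction}(a), single points cannot occur in both $\rS$ and
$\rW$, nor in both $\rN$ and $\rE$. After reflecting in the diagonal if
necessary, there are single points in $\rW$ and in $\rN$, and nowhere else.

For single points $C\in\rW$ and $D\in\rN$, the boxes $\bx(C,B)$ and $\bx(A,D)$
contain tight cells, whereas $\bx(A,B)$ does not. So there are tight cells in
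$\bx(C,A')$ and in $\bx(A',D)$. We call them {\em witnesses} for $C$ and $D$.

In the next two steps we exchange the values of an inversion of unmarked
points, in both $x$ and $y$. This replaces $f$ by the opposite edge of a square,
so the new edge is reversible. It has the same marked points. The tight cells
for the new lower end are the old ones outside the box of the two new points.
In particular, unchanged double points stay double.

{\bf Step 2, one of $\rS$ and $\rE$ is empty.}
Suppose $P\in\rS$ and $Q\in\rE$; both are double. Take single points $C\in\rW$
and $D\in\rN$. Exchange the values of $C$ and $P$. This produces a point
$C^*\in\rSW$ and a point $P^*$ in the centre, which is double.

The points $C^*$ and $P^*$ are joined, and $C^*\nearrow A\nearrow P^*$, so $C^*$
is joined to $A$. The witnesses for $C$ and $D$ lie in rows $\geq\val C$ and
remain tight. That for $C$ lies in both $\bx(C^*,B)$ and $\bx(C^*,A')$. Hence
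$C^*$ is single with anchors $A$ and $B'$, and $D$ is still single.

The points $P^*$ and $Q$ are joined, since either they form an inversion or
$\bx(P^*,Q)\subseteq\bx(A,Q)$. Finally, $Q$ and $D$ form an inversion. The
sequence $C^*,P^*,Q,D$ contradicts Lemma \ref{le:obstruction}(b).

{\bf Step 3, separating the single points.}
Consider the graph of inversions among the unmarked points. We claim that no
path connects a single point in $\rW$ to a single point in $\rN$. Otherwise,
take a shortest such path $C=P_0,P_1,\dots,P_k=D$. Its interior points are not
single, so each is double or lies in $\rSW\cup\rNE$. We shall remove those of
the latter kind.

Suppose the path meets $\rSW$, and let $U=P_j$ be its last point there. By
minimality, $P_{j+1}$ does not form an inversion with $C$, so it is not in
$\rS\cup\rSE$. As it forms an inversion with $U$, it lies in $\rW\cup\rNW$, to
the left of $U$. It is thus an interior point, and double. Now, a point
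$P\in\rW$ with $P\nearrow C$ is single, since $\bx(P,B)\supseteq\bx(C,B)$. We
conclude that $C\nearrow P_{j+1}$. Hence $U$ is to the right of $C$ and forms
an inversion with it. So $j=1$.

Let $C_0$ be the lowest point of $\rW$ to the left of $U$. If $C_0\neq C$,
then $C_0$ is single or forms an inversion with $C$, so it is not on the path.
Exchange the values of $C_0$ and $U$. The new point
$C^*=(\pos U,\val C_0)\in\rW$ forms an inversion with $P_2$. Tightness changes
only at cells $(p,q)$ with $p<a$ and $q<\val C_0$. There are two possibilities.
\begin{itemize}
\item If $C_0\neq C$, then $C$ stays single and forms an inversion with $C^*$.
  Replace $U$ by $C^*$ in the path.
\item If $C_0=C$, the cell $(\pos U,\val C)$ lies in the box of no edge in
  \eqref{eq:star}. By Lemma \ref{le:terminal}(i) it is tight for $x$, and it
  stays tight. So $C^*$ is single. Replace $C,U$ by $C^*$ in the path.
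\end{itemize}

If the path meets $\rNE$, perform the antidiagonal image of this operation at
its other end. The first operation concerns only points in $\rW\cup\rSW$ and
cells with $p<a$. The second concerns only points in $\rN\cup\rNE$ and cells
with $p\geq a$. Neither moves an interior point of the path other than the one
it removes. Hence both can be carried out together.

For the resulting reversible edge, we have a path from a single point in $\rW$
to a single point in $\rN$, and each of its points is double or lies in
$\rW\cup\rN$. A minimal subpath with such endpoints has a nonempty interior
consisting of double points. This contradicts Lemma \ref{le:obstruction}(b) and
proves the claim.

{\bf Step 4, finding a multiplication.}
We return to $f$. By Step 2 and antidiagonal symmetry, assume that $\rE$ is
empty.

The components of the inversion graph of a permutation are consecutive diagonal
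blocks. Also, $P\nearrow Q$ for all $P\in\rW$ and $Q\in\rN$. By Step 3, the
unmarked points therefore split into sets $X_1$ and $X_2$ such that
$P\nearrow Q$ for all $P\in X_1$ and $Q\in X_2$, with the single points of
$\rW$ in $X_1$ and those of $\rN$ in $X_2$. Put $i=|X_1|+1$.

The point of value $\beta-1$ lies in $\rW$. It is single, as noted after (B),
so it belongs to $X_1$. Thus $X_1\cup\{A,B\}$ carries the values
$1,\dots,i+1$. All points in $X_2\cup\{B\}$ lie to the right of $X_1$.
Consequently $r_x(i-1,i+1)=0$, and the two points of $x$ in the region of
$\mu_i$ are $B$ and the rightmost point $R$ of $X_1\cup\{A\}$.

If $\rS$ is empty, the point in position $a+1$ is a single point of $\rN$ and
lies in $X_2$. Then $R=A$ and $a\geq i$. If $\rS$ is nonempty, its points are
double. They lie in $X_1$, since they form inversions with all points in $\rW$.
By (A), it follows that $R\in\rS$ and that $X_2$ contains no double point of
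$\rN$. In both cases, $R\nearrow B$.

Suppose that the cell $(i-1,i+1)$ lies in the box of a rising edge. Since
$\beta\leq i+1$, this edge is $AQ$ for a double point $Q\in\rN\cap X_2$, and
$a\leq i-1$. The previous paragraph excludes this. By Lemma
\ref{le:terminal}(i), the cell is tight, so $r_w(i-1,i+1)=0$. Hence the region
of $\mu_i$ contains exactly two points of $w$.

The points $R$ and $B$ are active, so the region contains no inactive point of
$x$. By Lemma \ref{le:terminal}(i), the two points of $w$ in it have positions
and values taken from active points. By Lemma \ref{le:terminal}(iii), one of
them is $(b,w(b))$, which has the largest such position and the least such
value. They therefore form an inversion. Thus $\mu_i$ is a multiplication of
$w$. It raises $x$ because $R\nearrow B$, a contradiction.
\end{proof}

\subsection{Reversible edges and the orbit}
A {\em mirror} is an element of $G_w$ which is conjugate in $G_w$ to a
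multiplication. A mirror $m$ is an involutive automorphism which sends every
vertex to a neighbour. The edges $\{z,mz\}$ are its {\em mirror edges}.

\begin{theorem}\label{th:reversible}
An edge of $\Gamma_w$ is reversible if and only if it is a mirror edge.
\end{theorem}
\begin{proof}
A mirror reverses its own edges. For the converse, first observe that a plane
containing an edge $\{z,mz\}$ is preserved by the mirror $m$. Indeed, if $z'$
is another neighbour of $z$ in the plane, the $4$-cycle $z,z',mz',mz$ lies in
the plane by Lemma \ref{le:planes}, and planes are connected.

Let $\mathcal{B}$ be the set of reversible edges which are not mirror edges,
and suppose that it is nonempty. If $(x\to y)\in\mathcal{B}$ is reversed by
$\varphi$ and $M$ is a multiplication, then $Mx\to My$ by
\eqref{eq:direction}. This edge is reversed by $\varphi\circ M$, and it is not
a mirror edge. So $G_w$ acts on $\mathcal{B}$ and preserves the directions of
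its members.

Choose $f=(x\to y)\in\mathcal{B}$ with $\ell(x)$ maximal. Then
$\ell(gx)\leq\ell(x)$ for all $g\in G_w$. By Proposition \ref{pr:raise}, $f$ is
not terminal, so it lies in a plane $\Pi$ with source $x$. This plane is not a
fork. It contains no mirror edge, since otherwise $mx\in\Pi$ for some mirror
$m$, giving $\ell(mx)>\ell(x)$. By maximality, no edge of $\Pi$ which avoids
$x$ is reversible. In particular, $\Pi$ is not a square.

So $\Pi$ is full. Let $\varphi$ reverse $f$, and let $z$ and $z'$ be the
vertices of $\Pi$ with patterns $213$ and $132$. Each has two outgoing edges in
$\Pi$, and $\varphi$ preserves their directions. In a full plane, two
nonadjacent vertices with at least two outgoing edges each must have patterns
$213$ and $132$, and the third edge at either comes from the source. Hence
$\varphi(x)$ is the source of $\varphi(\Pi)$. This contradicts
$\varphi(y)\to\varphi(x)$.
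\end{proof}

\begin{theorem}\label{th:orbit}
For every permutation $w$, the orbit of $e$ under $\Aut(\Gamma_w)$ equals its
orbit under the group generated by the special matchings of $[e,w]$. Both equal
$G_we=[e,v]$, where $v$ is given by Proposition \ref{pr:interval}.
\end{theorem}
\begin{proof}
By Lemma \ref{le:mult} and Theorem \ref{th:GG}, it suffices to show that
$\varphi^{-1}(e)\in G_we$ for every automorphism $\varphi$. Take a directed path
from $e$ to $\varphi(e)$ and apply $\varphi^{-1}$. We obtain a path
\[
\varphi^{-1}(e)=z_0,z_1,\dots,z_k=e.
\]
For each $j$, either $z_{j-1}<z_j$ or the edge $z_j\to z_{j-1}$ is reversible.
Suppose $z_j\in G_we$. In the first case, $z_{j-1}\in G_we$ because
$G_we=[e,v]$ is an order ideal. In the second, the same follows from Theorem
\ref{th:reversible}. By downward induction, $z_0\in G_we$.
\end{proof}

\section{Remarks and open problems}\label{se:open}

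\subsection{Butterflies}
A {\em butterfly} consists of two elements together with two common upper
covers. Gaetz and Gao deduce their cases of Theorem \ref{th:special} from the
existence of an element of $[u,v]$ covering the top of any butterfly
\cite[Lemma 6.6]{GG}. They propose a weaker form of this statement as a route
to the general case. Our proof needs no such element, and it does not decide
their conjecture on butterflies.

\subsection{Other Coxeter groups}
Section \ref{se:orbit} depends on permutation diagrams, and already the list in
Lemma \ref{le:planes} is longer in other types.

\begin{question}
Do the special matchings of $[e,w]$ generate the orbit of $e$ under
$\Aut(\Gamma(e,w))$ in every Coxeter group?
\end{question}

\subsection{Reconstruction}
The proof of Theorem \ref{th:orbit} applies equally to an isomorphism
$\Gamma_w\to\Gamma_{w'}$. After composition with an element of $G_w$, such a map
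therefore sends $e$ to $e$. By Theorem \ref{th:reversible}, it preserves the
directions of all edges which are not mirror edges.

\begin{question}
Can every isomorphism $\Gamma_w\to\Gamma_{w'}$ be composed with an element of
$G_w$ to give a poset isomorphism $[e,w]\to[e,w']$?
\end{question}

\end{document}
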